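\documentclass{amsproc}
\usepackage{amsmath,amssymb,upgreek,hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\Sob}{\mathcal{S}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\bfa}{\boldsymbol{a}}
\newcommand{\bfb}{\boldsymbol{b}}
\newcommand{\sumx}{\sideset{}{^\star}\sum}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmprime}{Theorem 2$'$}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
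\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Twisted Spectral Large Sieve]
{A Short Proof of the Twisted Spectral Large Sieve Inequality for
$\mathrm{PGL}_2(\mathbb{Z}[i])\backslash\mathrm{PGL}_2(\mathbb{C})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qi's twisted spectral large sieve inequalities for
$\mathrm{PGL}_2(\mathbb{Z}[i])$, and sharpen his bound
$(T^3N+TN^2+N^{5/2})N^{\varepsilon}$, for $N>T$, to $T^3N+N^2$. The dual sum is
bounded by the mean square of a single cuspidal function over a closed
horosphere, and this is estimated by counting lattice points in a ball. No trace
formula, Bessel function, or Kloosterman sum is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}

Consider the Hecke--Maass cusp forms $u_j$ for $\SL_2(\BZ)$, with spectral
parameters $t_j>0$ and Hecke eigenvalues $\lambda_j(n)$. A twisted spectral large
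sieve is an inequality of the shape
\begin{equation*}
\sum_{t_j\leqslant T}\frac{1}{L(1,\Sym^2u_j)}
\bigg|\sum_{n\leqslant N}a_n\lambda_j(n)n^{it_j}\bigg|^2
\ll_{\varepsilon}\varDelta\,(TN)^{\varepsilon}\sum_{n\leqslant N}|a_n|^2,
\end{equation*}
in which the twist $n^{it_j}$ moves with the form. Deshouillers and Iwaniec
\cite{DI} obtained $\varDelta=T^2+N^2$. Luo \cite{Luo} reached
$\varDelta=T^2+T^{3/2}N^{1/2}+N^{5/4}$ by finding a cancellation between the
Eisenstein and the Kloosterman terms of the Kuznetsov formula. Recently Qi and
Qiao \cite{QQ} improved this to
\begin{equation}\label{eq:QQ}
\varDelta=T^2+T^{3/2}N^{1/2}+N.
\end{equation}

The corresponding problem over $\BQ(i)$ was treated by Qi \cite{Qi}. He starts
from the Kuznetsov formula of Bruggeman and Motohashi \cite{BM}, approximates the
Bessel integral, and applies Poisson summation to a factor of the modulus, after
Iwaniec--Li \cite{IL} and Young \cite{Young}. The zero frequency is then matched
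with an asymptotic formula for the Eisenstein contribution, and the remaining
terms are handled by the Weil bound and a hybrid large sieve. The proof of
\eqref{eq:QQ} follows the same plan over $\BQ$.

Our purpose is to prove Qi's inequalities, in a stronger form, without any of
these steps. The only automorphic input is the Fourier expansion of a cusp form,
with its usual Rankin--Selberg normalization.

\subsection{Notation}

We keep close to the conventions of \cite{Qi}. Write $\mathrm{F}=\BQ(i)$,
$\CO=\BZ[i]$, and $e[z]=\exp(2\pi i\Re(z))$. From now on $n$ runs over the
non-zero elements of $\CO$. The spaces $\BC$ and $\BC^2$ carry their Euclidean
norms and Lebesgue measures, and vectors in $\BC^2$ are rows.

Decompose the cuspidal part of $L^2(\PGL_2(\CO)\backslash\PGL_2(\BC))$ into
mutually orthogonal, irreducible, Hecke invariant subspaces $\uppi$, and call the
set of these $\Pi_c$. The Hecke eigenvalues $\lambda_{\uppi}(n)$ are real and
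depend only on the ideal $(n)$. Put
\begin{equation*}
\sfn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\sfh(y)=\begin{pmatrix}\sqrt{y}&0\\0&1/\sqrt{y}\end{pmatrix};
\end{equation*}
the sign of the square root will never matter. Each $\uppi$ is a principal
series, unitarily induced from a character $\sfn(x)\sfh(y)\mapsto\chi_{\uppi}(y)$,
where
\begin{equation*}
\chi_{\uppi}(y)=|y|^{i\kappa_{\uppi}}(y/|y|)^{p_{\uppi}},\qquad
(\kappa_{\uppi},p_{\uppi})\in\BR\times\BZ.
\end{equation*}
The pair $(\kappa_{\uppi},p_{\uppi})$ is determined up to sign, and either choice
is allowed. Let $\Pi_c(K,P)$ be the finite set of $\uppi$ with
$|\kappa_{\uppi}|\leqslant K$ and $|p_{\uppi}|\leqslant P$. All implied constants
below are absolute.

\subsection{Main Results}

For complex numbers $\bfa=(a_n)_{|n|\leqslant N}$, put
$\|\bfa\|^2=\sum|a_n|^2$ and
\begin{equation*}
\SC(K,P,N)=\sum_{\uppi\in\Pi_c(K,P)}\frac{1}{L(1,\Sym^2\uppi)}
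\bigg|\sum_{|n|\leqslant N}a_n\lambda_{\uppi}(n)\chi_{\uppi}(n)\bigg|^2.
\end{equation*}

\begin{thm}\label{thm:1}
For $K,P,N\geqslant1$,
\begin{equation*}
\SC(K,P,N)\ll KP\big(K^2+P^2+N^2\big)\|\bfa\|^2.
\end{equation*}
\end{thm}

\begin{thm}\label{thm:2}
For $T,N\geqslant1$,
\begin{equation*}
\SC(T,T,N)\ll\big(T^4+T^3N+N^2\big)\|\bfa\|^2.
\end{equation*}
\end{thm}

\begin{thmprime}
For $K,P,N\geqslant1$,
\begin{equation*}
\SC(K,P,N)\ll\big(KP(K^2+P^2)+(K+P)^3N+N^2\big)\|\bfa\|^2.
\end{equation*}
\end{thmprime}

As in \cite{Qi}, the third statement is a consequence of the first two. Use
Theorem~\ref{thm:1} if $N\leqslant K+P$, and otherwise enlarge the family and use
Theorem~\ref{thm:2} with $T=K+P$.

Theorems 1, 2, and 2$'$ of \cite{Qi} concern sequences $a_n$ that depend only on
$(n)$, and the part of the sum with $4\mid p_{\uppi}$. The factors in front of
$\|\bfa\|^2$ there are, respectively,
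\begin{gather*}
(K^2+P^2)(KP+N^2)N^{\varepsilon},\qquad
(T^3N+TN^2+N^{5/2})N^{\varepsilon}\quad(N>T),\\
\big(KP(K^2+P^2)+(K+P)^3N+(K+P)N^2+N^{5/2}\big)N^{\varepsilon}.
\end{gather*}
So each of them is contained in our theorem of the same number. The exponents in
Theorem~\ref{thm:2} are exactly twice those in \eqref{eq:QQ}. We do not discuss
the Young-type refinement in \cite[\S1.7]{Qi}, which is formulated in terms of
Kloosterman sums.

\subsection{Setup}

Fix $K,P,N\geqslant1$ and put $T=\max\{K,P\}$. For complex numbers
$\bfb=(b_{\uppi})$ indexed by $\Pi_c(K,P)$, define
\begin{equation}\label{eq:dual}
B(n)=\sum_{\uppi}
\frac{b_{\uppi}\lambda_{\uppi}(n)\chi_{\uppi}(n)}{\sqrt{L(1,\Sym^2\uppi)}},
\qquad \SD(\bfb)=\sum_{|n|\leqslant N}|B(n)|^2.
\end{equation}
A matrix and its transpose have the same norm. Hence it is enough to prove
Theorems \ref{thm:1} and \ref{thm:2} with $\SD(\bfb)$ and $\|\bfb\|^2$ in place
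of $\SC(K,P,N)$ and $\|\bfa\|^2$.

Let $G=\SL_2(\BC)$ and $\varGamma=\SL_2(\CO)$. Since $G$ maps onto $\PGL_2(\BC)$,
and $\varGamma$ onto a subgroup of index two in $\PGL_2(\CO)$, we may regard the
$\uppi$ as mutually orthogonal subspaces of $L^2(\varGamma\backslash G)$. If
$g_w\in G$ has bottom row $w$, then the matrices with this bottom row are the
$\sfn(x)g_w$, and we take $\nd g=\nd x\,\nd w$ as the Haar measure on $G$.

For a smooth function $\varPhi$ on $\varGamma\backslash G$, let $\|\varPhi\|$ be
its $L^2$-norm and put
\begin{equation*}
I(\varPhi;w)=\int_{\BC/\CO}|\varPhi(\sfn(x)g_w)|^2\,\nd x,
\qquad w\in\BC^2\smallsetminus\{0\}.
\end{equation*}
This mean square over a closed horosphere does not depend on the choice of $g_w$.
We call $\varPhi$ \emph{cuspidal} if $\int_{\BC/\CO}\varPhi(\sfn(x)g)\,\nd x=0$
for every $g$.

The Lie algebra of $G$, viewed over $\BR$, acts by
$X\varPhi(g)=\frac{\nd}{\nd t}\varPhi(g\exp tX)|_{t=0}$. We use the basis
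\begin{equation*}
\begin{aligned}
X_1&=\frac1K\begin{pmatrix}-1&0\\0&1\end{pmatrix},&
X_3&=\frac1T\begin{pmatrix}0&0\\1&0\end{pmatrix},&
X_5&=\frac1T\begin{pmatrix}0&1\\0&0\end{pmatrix},\\
X_2&=\frac1P\begin{pmatrix}-i&0\\0&i\end{pmatrix},&
X_4&=\frac1T\begin{pmatrix}0&0\\i&0\end{pmatrix},&
X_6&=\frac1T\begin{pmatrix}0&i\\0&0\end{pmatrix}.
\end{aligned}
\end{equation*}
Let $\Sob(\varPhi)$ be the maximum of $\|D\varPhi\|$ over all products $D$ of at
most five of the operators $X_j$, the empty product included.

\subsection{Strategy for the Proof of Theorems \ref{thm:1} and \ref{thm:2}}

Put $w_N=(0,\sqrt N)$, the bottom row of $\sfh(1/N)$. The dual forms of both
theorems follow at once from the next two propositions.

\begin{prop}\label{prop:vector}
For every $\bfb$ there is a smooth cuspidal function $\varPhi$ on
$\varGamma\backslash G$ with
\begin{equation*}
\SD(\bfb)\ll N^2I(\varPhi;w_N),\qquad \Sob(\varPhi)\ll\|\bfb\|.
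\end{equation*}
\end{prop}

\begin{prop}\label{prop:horo}
Let $\varPhi$ be smooth on $\varGamma\backslash G$, with $\Sob(\varPhi)<\infty$.
Then
\begin{equation}\label{eq:horo1}
N^2I(\varPhi;w_N)\ll KP\big(T^2+N^2\big)\Sob(\varPhi)^2.
\end{equation}
If moreover $\varPhi$ is cuspidal and $K=P=T$, then
\begin{equation}\label{eq:horo2}
N^2I(\varPhi;w_N)\ll\big(T^4+T^3N+N^2\big)\Sob(\varPhi)^2.
\end{equation}
\end{prop}

Proposition \ref{prop:vector} holds because the twist $\chi_{\uppi}(n)$ appears
by itself in the Fourier expansion when $\uppi$ is realized on $L^2(\BC)$. We
simply take the same Gaussian in every $\uppi$. For Proposition \ref{prop:horo},
we thicken the horosphere and count how often it covers a point of
$\varGamma\backslash G$. When $K=P=T$, this is at most the number of points of a
lattice in a ball of radius $O(\sqrt N/T)$. That number is unusually large only
high in the cusp, where a cuspidal function has little mass.

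The tools are all known. Thickening by a Sobolev inequality is Gallagher's proof
of the classical large sieve \cite{Gallagher}. For a single Maass form, Parseval
on a low horocycle followed by a count of overlaps is the argument of
\cite[Theorem 3.2]{Iwaniec}. The numbers $\lambda_j(n)n^{\pm it_j}$ are familiar
as the Fourier coefficients of automorphic distributions; see Miller and Schmid
\cite{MS}. Bounding periods by test vectors in a model and by Sobolev norms is the
method of Bernstein and Reznikov \cite{BR1,BR2,Reznikov}. Lemma \ref{lem:cusp} is
a version of the estimate behind the discreteness of the cuspidal spectrum, as in
Lax and Phillips \cite{LP}. What we add is the observation that together they
give the twisted large sieve.

\section{\texorpdfstring{Fourier Expansion for $\PGL_2(\BZ[i])$}{Fourier Expansion for PGL2(Z[i])}}

The material of this section is standard. We include the normalization to show
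that no factor depending on $\kappa_{\uppi}$ or $p_{\uppi}$ arises.

For $g\in G$, let $\varLambda_g=\CO^2g$. This is a lattice of covolume one in
$\BC^2$, and it depends only on $\varGamma g$. The vector $(c,d)g$ is
\emph{primitive} if $c$ and $d$ are coprime, and a star restricts a sum to such
vectors. They are the bottom rows of $\gamma g$ for
$\gamma\in\sfn(\CO)\backslash\varGamma$, each occurring once. So for smooth
$\varPhi$ and measurable $H\geqslant0$ we have the unfolding identity
\begin{equation}\label{eq:unfold}
\int_{\BC^2}H(w)I(\varPhi;w)\,\nd w
=\int_{\varGamma\backslash G}|\varPhi(g)|^2\sumx_{w\in\varLambda_g}H(w)\,\nd g.
\end{equation}

We recall four facts about a given $\uppi\in\Pi_c$.

\begin{itemize}
\item[(a)] It is unitarily equivalent to the representation on $L^2(\BC)$ given by
\begin{equation}\label{eq:model}
\uppi(g^{-1})f(z)=\frac{\chi_{\uppi}(cz+d)^2}{|cz+d|^2}
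f\Big(\frac{az+b}{cz+d}\Big),\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix},
\end{equation}
in which Schwartz functions are smooth vectors (see \cite[\S II.4]{Knapp}).

\item[(b)] Up to scalars, there is at most one continuous linear form $\ell$ on
the smooth vectors with $\ell(\uppi(\sfn(x))f)=e[x]\ell(f)$ (see
\cite{JL,Shalika}).

\item[(c)] A smooth vector $\phi\in\uppi$ decays rapidly in the cusp, and by Hecke
theory (see \cite{JL})
\begin{equation*}
\phi(g)=\sum_n\frac{\lambda_{\uppi}(n)}{|n|}W_{\phi}(\sfh(n)g),\qquad
W_{\phi}(g)=\int_{\BC/\CO}\phi(\sfn(x)g)e[-x]\,\nd x.
\end{equation*}

\item[(d)] The function $L(s,\Sym^2\uppi)$ is holomorphic at $s=1$ (see
\cite{GJ}), and for $s>1$
\begin{equation*}
\sum_n\frac{\lambda_{\uppi}(n)^2}{|n|^{2s}}
=\frac{4\zeta_{\mathrm F}(s)L(s,\Sym^2\uppi)}{\zeta_{\mathrm F}(2s)}.
\end{equation*}
\end{itemize}

Let $\widehat f(\xi)=\int_{\BC}f(z)e[\xi z]\,\nd z$, extended unitarily to
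$L^2(\BC)$. By \eqref{eq:model},
\begin{equation}\label{eq:borel}
\big(\uppi(\sfn(x)\sfh(y))f\big)^{\wedge}(\xi)
=e[x\xi]\,|y|\chi_{\uppi}(y)\widehat f(y\xi).
\end{equation}

\begin{lem}\label{lem:Fourier}
There is a $G$-equivariant isometry $f\mapsto\phi_{\uppi,f}$ from the model
\eqref{eq:model} onto $\uppi$ such that, for every smooth vector $f$,
\begin{equation}\label{eq:Fourier}
\phi_{\uppi,f}(\sfn(x)\sfh(y))=\frac{|y|}{\sqrt{L(1,\Sym^2\uppi)}}
\sum_n\lambda_{\uppi}(n)\chi_{\uppi}(ny)\widehat f(ny)e[nx].
\end{equation}
\end{lem}

\begin{proof}
Start with any equivariant isometry $f\mapsto\phi$. By \eqref{eq:borel}, the
$\sfh(y)$ act on $\widehat f$ through dilations. Thus, by Sobolev embedding,
$\widehat f$ is smooth on $\BC^{\times}$ when $f$ is a smooth vector, and
$f\mapsto\widehat f(1)$ is a non-zero form as in (b). Hence
$W_{\phi}(1)=\rho\widehat f(1)$ for a constant $\rho$. Now (c) and
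\eqref{eq:borel} give \eqref{eq:Fourier} with $\rho$ in place of
$L(1,\Sym^2\uppi)^{-1/2}$. We may multiply the isometry by a scalar of modulus
one, so it remains to find $|\rho|$.

Take $f$ of norm one, and $H(w)=|w|^{-4s}$ with $s>1$ in \eqref{eq:unfold}. Write
$w$ as the bottom row of $\sfh(y)k$, with $y\in\BC^{\times}$ and $k\in\SU(2)$.
Then $\nd w$ is the image of $\frac{\pi}{2}|y|^{-4}\nd y\,\nd k$, where $\nd k$
has mass one. By Parseval in $x$ and the change $y\to y/n$, the identity becomes
\begin{equation*}
\frac{\pi}{2}|\rho|^2\sum_n\frac{\lambda_{\uppi}(n)^2}{|n|^{2s}}
\int_{\SU(2)}\int_{\BC}\big|\widehat{\uppi(k)f}(y)\big|^2|y|^{2s-2}\,\nd y\,\nd k
=\int_{\varGamma\backslash G}|\phi(g)|^2\frac{Z(g,s)}{\zeta_{\mathrm F}(2s)}\,\nd g,
\end{equation*}
where $Z(g,s)=\sum_{0\neq w\in\varLambda_g}|w|^{-4s}$ is the Epstein zeta
function. Multiply by $s-1$ and let $s\to1$. The double integral tends to $1$ by
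Plancherel, and $\zeta_{\mathrm F}$ has residue $\pi/4$. On the right,
$(s-1)Z(g,s)$ has uniformly moderate growth in $g$ and tends to $\pi^2/2$, the
volume of the unit ball. By (d) we get $|\rho|^2L(1,\Sym^2\uppi)=1$.
\end{proof}

\section{Lattice Points and the Cusp}

We measure the height of $g$ in the cusp by
\begin{equation*}
\hgt(g)=\max\big\{|w|^{-2}:0\neq w\in\varLambda_g\big\}.
\end{equation*}
Minkowski's theorem gives $\hgt(g)\gg1$.

\subsection{Bounds for Lattice Points}

\begin{lem}\label{lem:count}
Let $g\in G$ and $r,U,V>0$.
\begin{itemize}
\item[(i)] Any ball of radius $r$ in $\BC^2$ contains $O(1+r^2\hgt(g)+r^4)$
points of $\varLambda_g$.
\item[(ii)] The set $\{(u,v):|u|\leqslant U,\ |v|\leqslant V\}$ contains
$O(1+U^2V^2)$ primitive points of $\varLambda_g$.
\end{itemize}
\end{lem}

\begin{proof}
A shortest non-zero vector has length $\mu=\hgt(g)^{-1/2}\ll1$. It is primitive,
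so it is the bottom row of some $\gamma g$. After a rotation by an element of
$\SU(2)$ this row is $(0,\mu)$, and the lattice consists of the points
\begin{equation*}
(c/\mu,\ c\xi+d\mu),\qquad c,d\in\CO,
\end{equation*}
for some $\xi\in\BC$. For the points in a ball of radius $r$, the integer $c$ lies
in a disc of radius $r\mu$, and given $c$, the integer $d$ lies in a disc of
radius $r/\mu$. So there are $O\big((1+r^2\mu^2)(1+r^2/\mu^2)\big)$ of them, and
(i) follows.

In (ii), multiplying $g$ on the right by a diagonal matrix, we may assume $U=V$.
The set then lies in the ball of radius $r=\sqrt{2UV}$ about the origin. If
$r\mu<1$, then $c=0$ for all points in this ball, and at most four of them are
primitive. If $r\mu\geqslant1$, then $r^2\hgt(g)\leqslant r^4$ and we apply (i).
\end{proof}

\subsection{A Bound for Cuspidal Functions}

\begin{lem}\label{lem:cusp}
If $\varPsi$ is smooth and cuspidal on $\varGamma\backslash G$, then
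\begin{equation*}
\|\hgt\cdot\varPsi\|^2\ll\|\varPsi\|^2+T^2\sum_{j=1}^6\|X_j\varPsi\|^2.
\end{equation*}
\end{lem}

\begin{proof}
For $w=(u,v)$ and $z\in\BC$ we have
\begin{equation*}
\sfn(x+z)g_w=\sfn(x)g_w\exp(zY),\qquad
Y=g_w^{-1}\begin{pmatrix}0&1\\0&0\end{pmatrix}g_w
=\begin{pmatrix}uv&v^2\\-u^2&-uv\end{pmatrix}.
\end{equation*}
So the two partial derivatives of $x\mapsto\varPsi(\sfn(x)g_w)$ are given by the
matrices $Y$ and $iY$, whose coordinates in the basis $X_1,\dots,X_6$ are at most
$T|w|^2$ in size. This function has mean zero on $\BC/\CO$, so by Parseval its
$L^2$-norm is at most that of its gradient. Therefore
\begin{equation}\label{eq:Wirtinger}
|w|^{-4}I(\varPsi;w)\ll T^2\sum_{j}I(X_j\varPsi;w).
\end{equation}

Two vectors $w,w'\in\varLambda_g$ that are independent over $\BC$ satisfy
$|w||w'|\geqslant|\det(w,w')|\geqslant1$. Hence the primitive vectors of length
less than $1$ are the four unit multiples of a shortest vector if $\hgt(g)>1$, and
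there are none otherwise. Integrating \eqref{eq:Wirtinger} over $|w|<1$ and
applying \eqref{eq:unfold} to both sides, we obtain
\begin{equation*}
\int_{\hgt(g)>1}\hgt(g)^2|\varPsi(g)|^2\,\nd g
\ll T^2\sum_j\int_{\hgt(g)>1}|X_j\varPsi(g)|^2\,\nd g.
\end{equation*}
The region $\hgt(g)\leqslant1$ contributes at most $\|\varPsi\|^2$.
\end{proof}

\section{Proof of Proposition \ref{prop:vector}}

Let $f(z)=\exp(-\pi|z|^2)$, so that $\widehat f=f$, and define the smooth cuspidal
function
\begin{equation*}
\varPhi=\sum_{\uppi\in\Pi_c(K,P)}b_{\uppi}\chi_{\uppi}(N)\phi_{\uppi,f}.
\end{equation*}
By \eqref{eq:dual} and \eqref{eq:Fourier},
\begin{equation*}
\varPhi(\sfn(x)\sfh(1/N))=\frac1N\sum_nB(n)\exp\big(-\pi|n|^2/N^2\big)e[nx],
\end{equation*}
and Parseval gives $\SD(\bfb)\leqslant e^{2\pi}N^2I(\varPhi;w_N)$.

Differentiating \eqref{eq:model}, we find that
$X=\big(\begin{smallmatrix}\alpha&\beta\\\gamma&-\alpha\end{smallmatrix}\big)$
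acts in the model by
\begin{equation*}
\uppi(X)=2(i\kappa_{\uppi}-1)\Re(\alpha-\gamma z)+2ip_{\uppi}\Im(\alpha-\gamma z)
+q(z)\frac{\partial}{\partial z}+\overline{q(z)}\frac{\partial}{\partial\bar z},
\end{equation*}
where $q(z)=\gamma z^2-2\alpha z-\beta$. Recall that
$|\kappa_{\uppi}|\leqslant K\leqslant T$ and $|p_{\uppi}|\leqslant P\leqslant T$.
So for $X=X_1,\dots,X_6$, the polynomials in $z,\bar z$ that occur in this
operator have degree at most two and coefficients $O(1)$. If $D$ is a product of
at most five $X_j$, it follows that $\uppi(D)f$ is $f$ times a polynomial of
bounded degree with bounded coefficients. By the orthogonality of the $\uppi$,
\begin{equation*}
\|D\varPhi\|^2=\sum_{\uppi}|b_{\uppi}|^2\|\uppi(D)f\|_{L^2(\BC)}^2\ll\|\bfb\|^2.
\end{equation*}
This proves Proposition \ref{prop:vector}.

\section{Proof of Proposition \ref{prop:horo}}

\subsection{Application of Sobolev}

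For $F\in C^1[0,1]$ we have $F(0)=\int_0^1(F(t)+(t-1)F'(t))\,\nd t$, and so
\begin{equation*}
|F(0)|^2\leqslant2\int_0^1\big(|F(t)|^2+|F'(t)|^2\big)\,\nd t.
\end{equation*}
Applying this along $X_1$, $X_2$, $X_3$, $X_4$ in turn, we get
\begin{equation}\label{eq:Sobolev}
|\varPhi(g)|^2\leqslant16\sum_D\int_{[0,1]^4}
\big|D\varPhi\big(ge^{t_1X_1}e^{t_2X_2}e^{t_3X_3}e^{t_4X_4}\big)\big|^2\,\nd t,
\end{equation}
where, from now on, $D$ runs over the sixteen products
$X_4^{\delta_4}X_3^{\delta_3}X_2^{\delta_2}X_1^{\delta_1}$ with
$\delta_j\in\{0,1\}$.

Take $g=\sfn(x)\sfh(1/N)$. The argument of $D\varPhi$ then has bottom row $(u,v)$,
where
\begin{equation}\label{eq:uv}
v=\sqrt N\exp\Big(\frac{t_1}{K}+\frac{it_2}{P}\Big),\qquad
u=\frac{t_3+it_4}{T}\,v.
\end{equation}
The map $t\mapsto(u,v)$ is injective on $[0,1]^4$, with Jacobian
$|v|^4/(KPT^2)\geqslant N^2/(KPT^2)$. Let $\varOmega\subset\BC^2$ be its image,
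and let $M(g)$ be the number of primitive points of $\varLambda_g$ in
$\varOmega$. We integrate \eqref{eq:Sobolev} over $x\in\BC/\CO$, change variables
by \eqref{eq:uv}, and unfold by \eqref{eq:unfold}. The result is
\begin{equation}\label{eq:key}
\begin{split}
N^2I(\varPhi;w_N)&\leqslant16KPT^2\sum_D\int_{\varOmega}I(D\varPhi;w)\,\nd w\\
&=16KPT^2\sum_D\int_{\varGamma\backslash G}M(g)|D\varPhi(g)|^2\,\nd g.
\end{split}
\end{equation}

\subsection{Treating the General Case}

On $\varOmega$ we have $|u|\leqslant4\sqrt N/T$ and $|v|\leqslant3\sqrt N$. Hence
$M(g)\ll1+N^2/T^2$ by Lemma \ref{lem:count}\,(ii), and \eqref{eq:key} gives
\eqref{eq:horo1}.

\subsection{Treating the Square Case}

Now let $K=P=T$ and let $\varPhi$ be cuspidal. By \eqref{eq:uv}, the set
$\varOmega$ lies in the ball of radius $6\sqrt N/T$ about $w_N$, so Lemma
\ref{lem:count}\,(i) gives
\begin{equation}\label{eq:M}
M(g)\ll1+\frac{N}{T^2}\hgt(g)+\frac{N^2}{T^4}.
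\end{equation}
Each $D\varPhi$ is cuspidal, because $D$ commutes with left translations. By
Cauchy--Schwarz and Lemma \ref{lem:cusp},
\begin{equation}\label{eq:mean-height}
\int_{\varGamma\backslash G}\hgt(g)|D\varPhi(g)|^2\,\nd g
\leqslant\|D\varPhi\|\,\|\hgt\cdot D\varPhi\|\ll T\,\Sob(\varPhi)^2.
\end{equation}
Inserting \eqref{eq:M} and \eqref{eq:mean-height} into \eqref{eq:key}, we conclude
that
\begin{equation*}
N^2I(\varPhi;w_N)\ll T^4\Big(1+\frac NT+\frac{N^2}{T^4}\Big)\Sob(\varPhi)^2,
\end{equation*}
which is \eqref{eq:horo2}. This completes the proof of Proposition
\ref{prop:horo}, and with it that of Theorems \ref{thm:1}, \ref{thm:2}, and 2$'$.

\begin{remark}
The cuspidality of $\varPhi$ is used only in \eqref{eq:mean-height}. This
inequality takes the place of the Eisenstein--Kloosterman cancellation in
\cite{Luo,Qi,QQ}. The continuous spectrum is never added to the sum, so it does
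not have to be cancelled afterwards.
\end{remark}

\end{document}
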